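\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\mon}{\mathfrak m}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\err}{err}

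\begin{document}

\title[Stability times for NLS on flat tori]{Stability times with an exponent linear in the regularity for nonlinear Schr\"odinger equations on non-rectangular flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the admissible flat tori of Bernier and Camps, we prove that most solutions of size $\eps$ in $H^s$ of nonlinear Schr\"odinger equations with a cubic term are stable for times $\eps^{-cs}$. The previous bound was $\eps^{-c\sqrt s}$. It is enough to impose an explicit condition on the moduli of the Fourier coefficients of frequency at most $\eps^{-2/s}$. For typical data all the actions are almost preserved, and this property characterizes the admissible tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
We study the small solutions of
\begin{equation}\label{eq:nls}\tag{NLS}
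i\partial_tu+\operatorname{div}G\nabla u=f(|u|^2)u,\qquad (t,x)\in\R\times\T^d .
\end{equation}
The real matrix $G$ is symmetric and positive definite, and $f\in C^\infty(\R;\R)$ satisfies $f(0)=0$ and $\beta:=f'(0)\neq0$. Every flat torus is obtained from some $G$ by a linear change of variables. We write $g(a,b)=a\cdot Gb$, so that the linear frequencies are $\lambda_n=g(n,n)$, $n\in\Z^d$.

The linear flow preserves the actions $I_n=|u_n|^2$, and hence the norms $\|u\|_s^2=\sum\jb n^{2s}I_n$. We ask for how long a solution of \eqref{eq:nls} of size $\eps$ in $H^s$ keeps its norm, and for how long
\[
V_s(t):=\sum_{n\in\Z^d}\jb n^{2s}\big||u_n(t)|^2-|u_n(0)|^2\big|
\]
stays small compared with $\eps^2$. The local theory covers $|t|\ll\eps^{-2}$.

If a random convolution potential is added to the equation, the norm is controlled for times $\eps^{-r}$ once $s$ is large in terms of $r$. See \cite{BG06} for the square torus, where $s\gtrsim r^2$, and \cite{BFM} for irrational tori. On the circle, Biasco, Massetti and Procesi \cite{BMP} lowered the requirement to $s\gtrsim r$.

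Without a potential the equation is resonant, and norms can grow on the square torus \cite{CKSTT}. On the circle, the cubic term lets the initial datum modulate the frequencies \cite{KP}. Using this, Bourgain \cite{Bou00} and Bernier, Faou and Gr\'ebert \cite{BFG} reached the times $\eps^{-r}$ for most small data, with $s\gtrsim r^2$ in \cite{BFG}. Bernier and Camps \cite{BC} extended this to all dimensions, on the following class of tori, which has full measure.

\begin{definition}[\cite{BC}]
The torus is \emph{admissible} if there are $C,\tau>0$ such that $|g(a,b)|\ge C|a|^{-\tau}|b|^{-\tau}$ for all $a,b\in\Z^d\setminus\{0\}$.
\end{definition}

Let $B_s(\eps)$ be the open ball of radius $\eps$ in $H^s$, and $\Pi_M$ the projection on the modes $|n|\le M$. Theorem~1.3 of \cite{BC} assumes that $r$ is large and
\begin{equation}\label{eq:old}
s\gtrsim r^2,\qquad \eps^{-\mu_dr/s}\le M\le\eps^{-\nu_r},\qquad \nu_r\lesssim 1/r .
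\end{equation}
It provides a subset of $\Pi_MB_s(\eps)$, of relative Lebesgue measure at least $1-\eps^{1/40}$, such that $\|u(t)\|_s\le2^{s+1}\|u(0)\|_s$ for $|t|\le\eps^{-r}$ whenever $u(0)\in B_s(2\eps)$ and $\Pi_Mu(0)$ lies in this subset.

\subsection{Main theorem and comments}

\begin{theorem}\label{thm:main}
Assume that the torus is admissible. There exist $c,s_0>0$, depending only on $d$ and $\tau$, with the following property. For all $s\ge s_0$, all $\eps\le\eps_0(s,G,f)$ and all
\[
M\ge\eps^{-2/s},
\]
there is an open set $\Theta\subset\Pi_MB_s(\eps)$, defined by conditions on the actions only, with
\begin{equation}\label{eq:meas}
\operatorname{meas}\Theta\ge(1-\eps^{1/4})\operatorname{meas}\Pi_MB_s(\eps).
\end{equation}
If $u(0)\in B_s(2\eps)$ and $\Pi_Mu(0)\in\Theta$, then the solution of \eqref{eq:nls} exists in $H^s$ for
\[
|t|\le(M/\eps)^{cs},
\]
and for these times
\begin{align}
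\big|\|u(t)\|_s-\|u(0)\|_s\big|&\le\eps^c\|u(0)\|_s,\label{eq:norm}\\
V_s(t)&\le\eps^{2+c}+2\|u(0)-\Pi_Mu(0)\|_s^2.\label{eq:actions}
\end{align}
\end{theorem}

The proof also applies to a fixed measure on $H^s$.

\begin{corollary}\label{cor:gauss}
Assume that the torus is admissible and $s\ge s_0$. Let $u(0)=\eps\sum_n\mathsf g_n\jb n^{-s-d}e^{in\cdot x}$, where the $\mathsf g_n$ are independent standard complex Gaussian variables. For small $\eps$, with probability at least $1-\eps^{1/4}$, the solution exists and satisfies $V_s(t)\le\eps^{2+c}$ for $|t|\le\eps^{-cs}$.
\end{corollary}

Neither the admissibility nor the last term of \eqref{eq:actions} can be removed.

\begin{proposition}\label{prop:converse}
Let $s\ge2d$.
\begin{enumerate}
\item Suppose that the torus is not admissible, and let $M=\eps^{-2/s}$. Along some sequence $\eps\to0$, a proportion at least $\eps^{o(1)}$ of the data $u(0)\in\Pi_MB_s(\eps)$ satisfy $V_s(t)\ge\eps^{2+2d/s+o(1)}$ at a time $0<t\le\eps^{-2}M^d$.
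\item On any torus of dimension $d\ge2$ there is $c_s>0$ such that, for small $\eps$ and all $M\ge1$, a proportion at least $c_s$ of $\Pi_MB_s(\eps)$ consists of projections of data $u(0)\in B_s(2\eps)$ for which $V_s(t)\ge c_s\eps^2$ at a time $0<t\le\eps^{-2}M^d$.
\end{enumerate}
\end{proposition}

By (1), applied with $s$ large, the conclusion of Theorem~\ref{thm:main} holds for some $c,s_0>0$ \emph{if and only if} the torus is admissible.

\subsubsection{Comments about the literature}
\begin{itemize}
\item Theorem~\ref{thm:main} contains the theorem of \cite{BC} and relaxes each constraint in \eqref{eq:old}. The time $\eps^{-r}$ only requires $s\gtrsim r$, the lower bound on $M$ does not depend on $r$, and $M$ has no upper bound.
\item The control of all the actions for $d\ge2$ is left open in \cite[\S1.2.2]{BC}. It holds for typical data, by \eqref{eq:actions} and Corollary~\ref{cor:gauss}. It fails when the high modes are arbitrary, by Proposition~\ref{prop:converse}(2).
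\item On the circle, Bernier and Procesi \cite{BP} recently constructed full dimensional invariant tori. Their actions decay super-exponentially, so they do not describe typical Sobolev data.
\end{itemize}

\subsubsection{Comments on the set of initial data}
\begin{itemize}
\item The set $\Theta$ is invariant under rotations of the Fourier coefficients, as in \cite{BFG}. This is not known for the set of \cite{BC}.
\item For a fixed $s\ge s_0$, the theorem reaches every time $\eps^{-r}$ by taking $M\ge\eps^{-r/(cs)}$. This relies on the fact that the low modes of a typical point of $\Pi_MB_s(\eps)$ have size $\eps M^{-d/2}$. For a fixed measure we only obtain the time $\eps^{-cs}$. We do not know whether this time is optimal for $d\ge2$. The method stops at the frequencies where nontrivial four-wave interactions become resonant.
\end{itemize}

\subsubsection{Comments about flat tori}
Rectangular tori of dimension $d\ge2$ are not admissible, so Theorem~\ref{thm:main} is false on all of them. Whether the weaker norm bound of \cite{BC} holds there is a question which we do not settle.

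\subsection{Discussion of the proof}
We keep the architecture of \cite{BC}. The high modes are controlled through cluster super-actions, as in \cite{BFM}. The low modes are treated by Bourgain's induction on scales with re-centered polynomials \cite{Bou00}. There are two changes.

The first concerns the number of small divisors. Imposing a condition on each monomial of degree $r$ in the modes $|n|\le M$ costs a factor $M^{Cr}$, and this is what forces $s\gtrsim r^2$. We only impose conditions on monomials for which the \emph{product} of the sizes of the unpaired modes is less than $N$. There are $O(N^{d+1})$ such conditions, with an exponent independent of the degree. The other monomials are negligible. Product weights go back to the Diophantine condition of \cite{Bou05}, used in \cite{BMP}.

The second concerns the modulation. As in \cite{BFG}, we include the integrable terms of degree six in the frequencies. This option is discussed in \cite[\S1.3.1]{BC}, where it is expected to require new Diophantine conditions on the numbers $1/\lambda_n$. Lemma~\ref{lem:nondeg} shows that none is needed. All our divisors are then larger than a fixed power of the amplitude. As a result, the number of scales is an absolute constant, and one condition on the initial actions serves at every step.

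\subsection{Notations and functional setting}
The torus $\T^d=\R^d/2\pi\Z^d$ has its normalized measure. We set $\jb n=(1+|n|^2)^{1/2}$ and $\Z^d_N=\{n\in\Z^d:|n|\le N\}$, and $\Pi_\Ac$ is the projection on the modes in $\Ac\subset\Z^d$. The Hamiltonian vector field and the Poisson bracket are
\[
(X_F)_n=-i\partial_{\bar u_n}F,\qquad \{F,F'\}=-i\sum_n\big(\partial_{u_n}F\,\partial_{\bar u_n}F'-\partial_{\bar u_n}F\,\partial_{u_n}F'\big).
\]
The flow of a real Hamiltonian $\chi$ is $\Phi^t_\chi$. We put $\ad_\chi F=\{F,\chi\}$, so that $\partial_t(F\circ\Phi_\chi^t)=(\ad_\chi F)\circ\Phi_\chi^t$. The \emph{defect} of a curve $u(t)$ is $\err_F(u)=\partial_tu-X_F(u)$. If $\Phi$ is symplectic and $u=\Phi(v)$, then
\begin{equation}\label{eq:transport}
X_{F\circ\Phi}(v)=\mathrm d\Phi(v)^{-1}X_F(u),\qquad \err_{F\circ\Phi}(v)=\mathrm d\Phi(v)^{-1}\err_F(u).
\end{equation}
The Taylor terms of the Hamiltonian of \eqref{eq:nls} are $H_2=\sum\lambda_nI_n$ and $H_{2p}=\frac{f^{(p-1)}(0)}{p!}\int|u|^{2p}$, $p\ge2$.

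A \emph{harmonic} is a finitely supported family of integers $\nu=(\nu_n)_{n\in\Z^d}$ with zero mass and zero momentum: $\sum\nu_n=0$ and $\sum\nu_nn=0$. We define its length, its height and, if $\nu\neq0$, its lowest frequency by
\[
|\nu|=\sum_n|\nu_n|,\qquad \hgt(\nu)=\prod_n\jb n^{|\nu_n|},\qquad \nu_-=\min\{\jb n:\nu_n\ne0\}.
\]
We set $u^{[\nu]}=\prod_{\nu_n>0}u_n^{\nu_n}\prod_{\nu_n<0}\bar u_n^{-\nu_n}$. Every Hamiltonian below is a sum of monomials $I^ku^{[\nu]}$, where $\nu$ is a harmonic. The monomials with $\nu=0$ are called \emph{integrable}. Harmonics add under Poisson brackets, and
\begin{equation}\label{eq:diag}
\{h(I),I^ku^{[\nu]}\}=i\,(\nu\cdot\partial_Ih)\,I^ku^{[\nu]}.
\end{equation}

\section{Low frequency reduction}\label{sec:red}

\subsection{Parameters}
Until the appendix the torus is admissible. We work with a regularity $\sigma$ and an amplitude $\eta$, which are related to $s$ and $\eps$ in Section~\ref{sec:proof}. Put $C_d=d^2+d+1$, $\theta=1/(3000(d+\tau))$, $p_0=\lceil\sigma\rceil$ and
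\begin{gather*}
q=\eta^{1/300},\qquad \gamma=\eta^{1/3},\qquad N=\eta^{-\theta},\qquad \kappa=N^{-2\tau-1},\\
K=N^{1/10^4},\qquad \Gamma=K^{1/(2C_d)},\qquad T=\Gamma^{\sigma/4}.
\end{gather*}
We assume $\sigma\ge\sigma_0$, where $\sigma_0(d,\tau)\ge10d$ is chosen so that $T\ge\eta^{-5}$. Then
\begin{equation}\label{eq:par}
N^{7d}\kappa^{-1}\le q^{-1},\qquad TK^{2\sigma}N^{-\sigma/700}\le N^{-\sigma/1000}\le\eta^5 .
\end{equation}
Implicit constants depend only on $G$, $f$ and $\sigma$, and $\eta$ is small in terms of these data.

\begin{lemma}\label{lem:six}
A harmonic $\nu\ne0$ supported in $\Z^d_N$ with $|\nu\cdot\lambda|\lesssim\kappa$ has $|\nu|\ge6$.
\end{lemma}
\begin{proof}
The length is even, and it is not $2$ since the momentum vanishes. If it is $4$, then $u^{[\nu]}=u_nu_{n+a+b}\bar u_{n+a}\bar u_{n+b}$ with $0<|a|,|b|\le2N$. Hence $|\nu\cdot\lambda|=2|g(a,b)|\gtrsim N\kappa$, a contradiction.
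\end{proof}

\subsection{Birkhoff normal form}
Let $\mathcal H_{2p}$ be the space of real polynomials $P=\sum P_{\vec n}\,u_{n_1}\bar u_{n_2}\cdots\bar u_{n_{2p}}$, summed over $n_1-n_2+\dots-n_{2p}=0$, whose coefficients are symmetric in the odd and in the even indices and satisfy $\|P\|_\infty=\sup|P_{\vec n}|<\infty$. In a Poisson bracket the contracted index is determined by the others, so
\begin{equation}\label{eq:brinf}
\|\{P,P'\}\|_\infty\lesssim_{p,p'}\|P\|_\infty\|P'\|_\infty .
\end{equation}
Fix $s\in[\sigma,\sigma+d]$ and $\alpha\in[0,1]$, and set $\|u\|=\|u\|_\sigma+\alpha\|u\|_s$. Let $\|\cdot\|_\bullet$ stand for either $\|\cdot\|$ or $\|\cdot\|_0$. Young's inequality gives, uniformly in $\alpha$,
\begin{equation}\label{eq:young}
\|X_P(u)\|_\bullet\lesssim_p\|P\|_\infty\|u\|^{2p-1},\qquad \|\mathrm dX_P(u)v\|_\bullet\lesssim_p\|P\|_\infty\|u\|^{2p-2}\|v\|_\bullet .
\end{equation}
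We write $H^\Ac=(H_2+\dots+H_{2p_0})\circ\Pi_\Ac$. The next lemma is standard.

\begin{lemma}\label{lem:bnf}
Let $(\Ac,\kappa_0)$ be $(\Z^d,1)$ or $(\Z^d_N,\kappa)$. There are a map $\Psi$ and a Hamiltonian $\widetilde H=H_2+Q_4+\dots+Q_{2p_0}$ in the modes of $\Ac$ with the following properties. Each $Q_{2p}\in\mathcal H_{2p}$ satisfies $\|Q_{2p}\|_\infty\lesssim\kappa_0^{2-p}$, and its harmonics satisfy $|\nu\cdot\lambda|\le\kappa_0$. If $u(t)$ is a $C^1$ curve supported in $\Ac$ with $\|u\|\le10\eta$, then $v=\Psi(u)$ satisfies
\[
\|v-u\|\lesssim\eta^3/\kappa_0,\qquad \|\err_{\widetilde H}(v)\|_\bullet\lesssim\|\err_{H^\Ac}(u)\|_\bullet+\eta(\eta^2/\kappa_0)^{p_0}.
\]
\end{lemma}
\begin{proof}
For $p=2,\dots,p_0$ in turn, write the term of degree $2p$ of the current Hamiltonian as $Q_{2p}+\sum c_\mon\mon$. The sum collects the monomials $\mon$ whose harmonic satisfies $|\nu(\mon)\cdot\lambda|>\kappa_0$. Compose with the time one flow of
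\[
\chi_{2p}=\sum\frac{ic_\mon}{\nu(\mon)\cdot\lambda}\,\mon,\qquad\text{for which}\quad\{H_2,\chi_{2p}\}=-\sum c_\mon\mon .
\]
By induction and \eqref{eq:brinf}, $\|\chi_{2p}\|_\infty\lesssim\kappa_0^{1-p}$, and the terms of degree $2p'\ge4$ have coefficients $O(\kappa_0^{2-p'})$. By \eqref{eq:young}, for $\|u\|\le20\eta$ and $|t|\le1$ the flow exists and moves $u$ by $O(\eta^3/\kappa_0)$. Its differential and the inverse differential are bounded by $2$ in both norms.

At each step we expand by Taylor's formula to order $p_0$. We drop the terms of degree larger than $2p_0$, and the integral remainder, which consists of such terms composed with the flow. By \eqref{eq:transport} and \eqref{eq:young}, their vector fields are $O(\eta(\eta^2/\kappa_0)^{p_0})$. Let $\Psi$ be the inverse of the composition of the flows. The bound on the defect follows from \eqref{eq:transport}.
\end{proof}

\subsection{Dynamics of the low modes}\label{sec:low}
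Take $(\Ac,\kappa_0)=(\Z^d_N,\kappa)$. By Lemma~\ref{lem:six}, $Q_4$ is the integrable part of $H_4\circ\Pi_N$:
\[
Q_4=Z_4:=\beta\Big(\sum I_n\Big)^2-\frac\beta2\sum I_n^2 .
\]
Let $Z_6$ be the integrable part of $Q_6$. It is a cubic form in $I$ with coefficients $O(\kappa^{-1})$, computed in Lemma~\ref{lem:Z6}. Set $Z=H_2+Z_4+Z_6$ and $\omega=\partial_IZ$. Since harmonics have zero mass,
\begin{equation}\label{eq:omega}
\nu\cdot\omega(\xi)=\nu\cdot\lambda-\beta\,\nu\cdot\xi+\nu\cdot\partial_IZ_6(\xi).
\end{equation}

\begin{definition}
Let $D=2p_0(p_0+1)^{350p_0}$, and let $\Nc$ be the set of harmonics $\nu\ne0$ with $|\nu|\le D$ and $\hgt(\nu)\le N/2$. A vector $\xi\in\R_+^{\Z^d_N}$ is \emph{non-resonant} if
\[
|\nu\cdot\omega(\xi)|>\delta(\nu):=\gamma\max\big(\eta^2\nu_-^{-2\sigma},\,\gamma\eta^4\big)\qquad\text{for all }\nu\in\Nc .
\]
\end{definition}

The following theorem is proved in Sections~\ref{sec:poly}, \ref{sec:nf} and \ref{sec:dyn}.

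\begin{theorem}\label{thm:low}
Let $T'\le T$, and let $w\in C^1([0,T'];\C^{\Z^d_N})$ satisfy $\|w\|_\sigma\le2\eta$ and $\|\err_{H^{\Ac}}(w)\|_0\le N^{-\sigma}$, where $\Ac=\Z^d_N$. If $\xi=I(w(0))$ is non-resonant, then
\[
\sum_{|n|\le K}\jb n^{2\sigma}|I_n(w(t))-\xi_n|\le\eta^{7/2},\qquad 0\le t\le T'.
\]
\end{theorem}

\subsection{Almost preservation of the high super-actions}
Join two distinct modes $n,m$ by an edge if $|n-m|\le\Gamma$ and $|\lambda_n-\lambda_m|\le\Gamma^2$. An edge satisfies
\begin{equation}\label{eq:edge}
|g(n,m-n)|\lesssim\Gamma^2 .
\end{equation}
The connected components of this graph are the \emph{clusters}. A cluster is \emph{high} if it is not contained in $\Z^d_K$. Let $\Sc$ be the union of the high clusters with at least two elements. The first assertion below is a form of the lemma of Bourgain \cite{Bou98} and Berti--Maspero \cite{BM}.

\begin{lemma}\label{lem:cluster}
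The clusters have diameter $O(\Gamma^{C_d})=O(K^{1/2})$. In particular, high clusters lie in $\{|n|>K/2\}$. Moreover $\#(\Sc\cap\Z^d_M)\lesssim K^{-1/2}M^d$ for all $M$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that a connected set $\Cc$ whose differences span a space $V$ of dimension at most $k$ has diameter at most $r_k$, where $r_0=\Gamma$ and $r_k=C\Gamma^{2k}r_{k-1}$. We may assume that $\dim V=k$ and that the diameter exceeds $2r_{k-1}$.

Given $n\in\Cc$, follow a path in $\Cc$ from $n$ until it first leaves the ball of radius $r_{k-1}$ about $n$. By the induction hypothesis, the steps of this path contain a basis $e_1,\dots,e_k$ of $V$. By \eqref{eq:edge}, $|g(n,e_i)|\lesssim\Gamma r_{k-1}$. The matrix $(g(e_i,e_j))$ has entries $O(\Gamma^2)$. Its determinant is $\gtrsim1$, because $G$ is positive definite and the $e_i$ are independent integer vectors. By Cramer's rule, the $g$-orthogonal projection of $n$ on $V$ has norm $O(\Gamma^{2k}r_{k-1})$. This holds for all $n\in\Cc$, and differences of points of $\Cc$ lie in $V$. This completes the induction, and $r_d\lesssim\Gamma^{C_d}$.

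The set $\Sc\cap\Z^d_M$ is empty if $M\le K/2$. Otherwise \eqref{eq:edge} covers it by $O(\Gamma^d)$ slabs of width $O(\Gamma^2)$, so it has $O(\Gamma^{d+2}M^{d-1})$ points. We conclude since $\Gamma^{d+2}\le K^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $s\in[\sigma,\sigma+d]$, $A\ge\eta$ and $T'\le T$. Let $u\in C([0,T'];H^s)$ solve \eqref{eq:nls}, with $\|u\|_\sigma\le2\eta$ and $\|u\|_s\le2A$. Then
\[
\sum_{\Cc\ \mathrm{high}}\big|\|\Pi_\Cc u(t)\|_s^2-\|\Pi_\Cc u(0)\|_s^2\big|\lesssim K^{-1/2}A^2,\qquad 0\le t\le T'.
\]
\end{proposition}
\begin{proof}
By approximation and persistence of regularity, we may assume that $u$ is smooth. We use Lemma~\ref{lem:bnf} with $(\Ac,\kappa_0)=(\Z^d,1)$ and $\alpha=\eta/A$. Moser's estimates for the Taylor remainder of $f$ give $\|\err_{H^\Ac}(u)\|\lesssim\eta^{2p_0+1}$. Thus $v=\Psi(u)$ satisfies
\[
\|v\|_\sigma\lesssim\eta,\qquad\|v-u\|_s\lesssim\eta^2A,\qquad\|\err_{\widetilde H}(v)\|_s\lesssim\eta^{2p_0}A .
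\]
On each high cluster $\Cc$ put $\mu_n=\pm\min_{m\in\Cc}\jb m^{2s}$, with a sign depending only on $\Cc$. Put $\mu_n=0$ elsewhere.

Consider a monomial of $Q_{2p}$ with harmonic $\nu$, and order its indices so that $|n_1|\ge|n_2|\ge\cdots$. We claim that $\nu\cdot\mu=0$ if $|n_3|\le c_0\Gamma$, for a small constant $c_0$. This is clear if $|n_1|\le K/2$. Otherwise, $|\nu\cdot\lambda|\le1$ forces exactly one of the first two factors to be conjugated. The momentum condition and $|\nu\cdot\lambda|\le1$ then give $|n_1-n_2|\le\Gamma$ and $|\lambda_{n_1}-\lambda_{n_2}|\le\Gamma^2$. Hence $\mu_{n_1}=\mu_{n_2}$, while $\mu$ vanishes on the other indices. This proves the claim.

Since $\jb{n_1}\lesssim\jb{n_2}$, in all cases
\[
|\nu\cdot\mu|\lesssim\Gamma^{d-\sigma}\jb{n_1}^s\jb{n_2}^s\jb{n_3}^{\sigma-d}.
\]
By \eqref{eq:diag}, Young's inequality and $\sum\jb n^{\sigma-d}|v_n|\lesssim\|v\|_\sigma$, we obtain
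\[
\Big|\frac{d}{dt}\sum_n\mu_nI_n(v)\Big|\lesssim(\Gamma^{d-\sigma}+\eta^{2p_0})A^2\lesssim T^{-1}K^{-1/2}A^2 .
\]
We integrate and take the supremum over the signs. Returning from $v$ to $u$ costs $O(\eta^2A^2)$. Finally, $|\mu_n|=(1+O(K^{-1/2}))\jb n^{2s}$ on high clusters, by Lemma~\ref{lem:cluster}.
\end{proof}

\subsection{Stability of non-resonant data}

\begin{theorem}\label{thm:det}
Let $s\in[\sigma,\sigma+d]$ and $u(0)\in H^s$. Assume that $\|u(0)\|_\sigma\le\eta$ and that $I(\Pi_Nu(0))$ is non-resonant, and set $A=\max(\eta,\|u(0)\|_s)$. Then the solution of \eqref{eq:nls} exists in $H^s$ for $|t|\le T$, and
\[
\big|\|u(t)\|_s^2-\|u(0)\|_s^2\big|\le CK^{-1/2}A^2,\qquad V_s(t)\le CK^{-1/2}A^2+2\|\Pi_\Sc u(0)\|_s^2 .
\]
\end{theorem}
\begin{proof}[Proof, given Theorem~\ref{thm:low}]
Negative times are treated like positive ones. Suppose that $\|u\|_\sigma\le2\eta$ and $\|u\|_s\le2A$ on $[0,T']$, with $T'\le T$. By \eqref{eq:young}, the defect of $w=\Pi_Nu$ in Theorem~\ref{thm:low} is $O(\eta^3N^{-\sigma}+\eta^{2p_0+1})$, which is less than $N^{-\sigma}$. Therefore
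\[
\sum_{|n|\le K}\jb n^{2s}|I_n(u(t))-I_n(u(0))|\lesssim K^{2d}\eta^{7/2}\le K^{-1/2}\eta^2 .
\]
This sum covers the clusters which are not high. Adding Proposition~\ref{prop:high} gives the first estimate on $[0,T']$, and also the same estimate with $(\sigma,\eta)$ in place of $(s,A)$. These improve both assumed bounds, so the solution extends to $[0,T]$ and satisfies them there.

For the second estimate, Proposition~\ref{prop:high} directly controls the actions of the high clusters with one element. The modes of $\Sc$ contribute at most $\|\Pi_\Sc u(t)\|_s^2+\|\Pi_\Sc u(0)\|_s^2$, and the same proposition bounds the difference of these two terms.
\end{proof}

\section{Re-centered polynomials}\label{sec:poly}

\subsection{Scales and norms}
We work on $\C^{\Z^d_N}$. Let $J=349$, $\Ac_{J+1}=\emptyset$ and, for $0\le j\le J$,
\begin{gather*}
\Ac_j=\{n\in\Z^d_N:\jb n^{-\sigma}\le q^j\},\\
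R_j=\eta q^{j-1},\qquad\delta_j=\gamma\eta^2q^{2j+2},\qquad Y_j=q\delta_j,\qquad E_j=R_j^6/q .
\end{gather*}
Since $\eta=q^{300}$ and $\gamma=q^{100}$, we have $\delta_J=\gamma^2\eta^4$, $Y_j=q^{703+2j}$, $Y_J=q^{1401}$ and
\begin{equation}\label{eq:scales}
\frac{E_j}{\delta_jY_j}\le q^{388},\qquad\frac{E_j}{\delta_jR_j^2}\le q^{493},\qquad\frac{\eta^2E_j}{\delta_jY_j^2}=q^{285},\qquad\frac{E_j^2}{\delta_jY_j^2}\le q^{1478}\le Y_J .
\end{equation}
Write $|x|_*=\sum\jb n^{2\sigma}|x_n|$, and fix $\xi\in\R_+^{\Z^d_N}$ with $|\xi|_*\le4\eta^2$. A \emph{center} is a vector $z\in\R_+^{\Z^d_N}$ with
\begin{equation}\label{eq:center}
|z-\xi|_*\lesssim q^{493}\eta^2 .
\end{equation}
Let $\Pc_j$ be the class of polynomials of degree $O(1)$ whose harmonics are supported in $\Ac_j$. They may depend on all the actions. Given a center $z$, we expand $F\in\Pc_j$ and define its norm by
\[
F=\sum_\nu F_\nu(I)u^{[\nu]}=\sum_{\nu,k}F_{\nu,k}(I-z)^ku^{[\nu]},\qquad |F|_j=\sum_{\nu,k}|F_{\nu,k}|\,Y_j^{|k|}R_j^{|\nu|}.
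\]
The corresponding domains are
\[
\Dc_j(r)=\{u:\ \|u\|_\sigma\le r\eta,\ |I(u)-z|_\infty\le rY_j\}.
\]

\subsection{Brackets, vector fields and flows}

\begin{lemma}\label{lem:calc}
Let $F,F'\in\Pc_j$.
\begin{enumerate}
\item We have $|FF'|_j\le|F|_j|F'|_j$ and $|\{F,F'\}|_j\lesssim Y_j^{-1}|F|_j|F'|_j$. If $F$ is integrable, then $|\partial_{I_n}F|_j\lesssim Y_j^{-1}|F|_j$.
\item On $\Dc_j(10)$,
\begin{gather*}
|\{I,F\}|_\infty\lesssim|F|_j,\qquad|\{I,F\}|_*\lesssim\eta^2R_j^{-2}|F|_j,\\
\|X_F\|_0\lesssim\eta Y_j^{-1}|F|_j,\qquad\|\mathrm dX_F\|_{\ell^2\to\ell^2}\lesssim\eta^2Y_j^{-2}|F|_j .
\end{gather*}
\item If all the harmonics of $F$ have height larger than $N/2$, then $\|X_F\|_0\lesssim N^{-\sigma/700}\eta Y_j^{-1}|F|_j$ on $\Dc_j(10)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to treat single terms $(I-z)^ku^{[\nu]}$. Each of them involves $O(1)$ modes.

(1) The bound on $\partial_{I_n}F$ is immediate. For $n\in\Ac_j$ we have $|I_n|_j=z_n+Y_j\le R_j^2$. So a monomial of degree $p$ in the variables $u_n,\bar u_n$, $n\in\Ac_j$, has norm at most $R_j^p$. This gives the product estimate. By \eqref{eq:diag}, the bracket of $F_\nu u^{[\nu]}$ and $F'_{\nu'}u^{[\nu']}$ is
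\[
i\big(F'_{\nu'}\,\nu'\cdot\partial_IF_\nu-F_\nu\,\nu\cdot\partial_IF'_{\nu'}\big)u^{[\nu]}u^{[\nu']}+F_\nu F'_{\nu'}\{u^{[\nu]},u^{[\nu']}\}.
\]
The first term costs a factor $Y_j^{-1}$, and the second a factor $R_j^{-2}\le Y_j^{-1}$.

(2) On $\Dc_j(10)$ we have $|u_n|\le10\eta q^j\le R_j$ for $n\in\Ac_j$. With \eqref{eq:diag}, this gives the first bound. By the momentum condition, the two largest indices of $u^{[\nu]}$, counted with multiplicity, have comparable sizes. Hence $\sum_n\jb n^{2\sigma}|\nu_n||u^{[\nu]}|\lesssim\eta^2R_j^{|\nu|-2}$, which is the second bound. A derivative in $u_n$ or $\bar u_n$ costs $\eta/Y_j$ on a factor $I_n-z_n$, and $R_j^{-1}\le\eta/Y_j$ on $u^{[\nu]}$. Two derivatives on the same factor $I_n-z_n$ cost $Y_j^{-1}\le(\eta/Y_j)^2$. The last two bounds follow.

(3) Let $n\in\Ac_j$ and $x=\jb n^{-\sigma}\le q^j$. Since $j\le350$,
\[
|u_n|/R_j\le10\,q^{1-j}x\le10\,q^{1-j/350}x^{1/350}\le10\,\jb n^{-\sigma/350}.
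\]
By the momentum condition, each factor $\jb n$ of $\hgt(\nu)$ is bounded by a constant times the product of the others. So if a derivative removes one factor from $u^{[\nu]}$, the product of the remaining $\jb n$ is $\gtrsim N^{1/2}$. This improves the bound of (2) by $N^{-\sigma/700}$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $\chi\in\Pc_j$ be real with $|\chi|_j\lesssim E_j/\delta_j$. Its flow is globally defined. For $|t|\le1$ and $u\in\Dc_j(9)$, the point $u'=\Phi^t_\chi(u)$ lies in $\Dc_j(10)$ and satisfies
\begin{equation}\label{eq:move}
|I(u')-I(u)|_\infty\lesssim q^{388}Y_j,\qquad|I(u')-I(u)|_*\lesssim q^{493}\eta^2 .
\end{equation}
Moreover $\mathrm d\Phi^t_\chi(u)$ and its inverse have norm at most $2$ on $\ell^2$.
\end{lemma}
\begin{proof}
The flow preserves $\|u\|_0$, so it is global. As long as the orbit is in $\Dc_j(10)$, Lemma~\ref{lem:calc}(2) and \eqref{eq:scales} give \eqref{eq:move} and $\|\mathrm dX_\chi\|\lesssim q^{285}$. By \eqref{eq:move} the orbit cannot leave $\Dc_j(10)$, and Gronwall's lemma bounds the differential.
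\end{proof}

\section{Small divisors of the modulated frequencies}\label{sec:sd}

\begin{lemma}\label{lem:Z6}
If $a\ne n$ and $a,n,2a-n\in\Z^d_N$, the coefficient of $I_a^2I_n$ in $Z_6$ is $\frac32f''(0)-\frac{\beta^2}{2\lambda_{n-a}}$.
\end{lemma}
\begin{proof}
On $\C^{\Z^d_N}$ write $H_4-Z_4=\sum_{|\nu|=4}c_\nu u^{[\nu]}$, with $c_\nu=c_{-\nu}$ real. After the first step of Lemma~\ref{lem:bnf}, the term of degree six is
\[
H_6+\{Z_4,\chi_4\}+\tfrac12\{H_4-Z_4,\chi_4\},
\]
and $Z_6$ is its integrable part. The first term contributes $9f''(0)/6$ to the coefficient, and the second has no integrable part. Since $\{u^{[\nu]},u^{[-\nu]}\}=-i\sum_m\nu_m|\nu_m|\,|u^{[\nu]}|^2/I_m$, the integrable part of the third term is
\[
-\frac12\sum_\nu\frac{c_\nu^2}{\nu\cdot\lambda}\sum_m\nu_m|\nu_m|\frac{|u^{[\nu]}|^2}{I_m}.
\]
The monomial $I_a^2I_n$ only arises from $u^{[\nu]}=u_a^2\bar u_n\bar u_{2a-n}$ and its conjugate, with $m=2a-n$. For the former, $c_\nu=\beta$, $\nu\cdot\lambda=-2\lambda_{n-a}$ and $\nu_m=-1$. Each of the two contributes $-\beta^2/(4\lambda_{n-a})$.
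\end{proof}

The next lemma uses only the positivity of $G$. Its exponent does not depend on $D$.

\begin{lemma}\label{lem:nondeg}
For each $\nu\in\Nc$ there is $a\in\{1,\dots,3D\}^d$, outside the support of $\nu$, such that
\[
\Big|\sum_{n:\,\nu_n\ne0}\frac{\nu_n}{\lambda_{n-a}}\Big|\gtrsim\hgt(\nu)^{-4}.
\]
\end{lemma}
\begin{proof}
Let $S$ be the support of $\nu$ and $p=\#S\le D$. The polynomial
\[
P(x)=\sum_{n\in S}\nu_n\prod_{m\in S\setminus\{n\}}g(m-x,m-x),\qquad x\in\R^d,
\]
has degree less than $2p$. Choose $n_0\in S$ with $\jb{n_0}=\nu_-$. At $x=n_0$ only the term $n=n_0$ survives, so $|P(n_0)|\gtrsim1$. Hence some coefficient of $P$ has modulus $\gtrsim\jb{n_0}^{-2p}\ge\hgt(\nu)^{-2}$.

For each $i\le d$, choose $2D$ integers of $\{1,\dots,3D\}$ which are not the $i$-th coordinate of a point of $S$. The product of these sets is a grid disjoint from $S$. By Lagrange interpolation, the coefficients of $P$ are bounded by a constant times the maximum of $|P|$ on the grid. So $|P(a)|\gtrsim\hgt(\nu)^{-2}$ at some point $a$ of the grid. It remains to divide by $\prod_{m\in S}\lambda_{m-a}\lesssim\hgt(\nu)^2$.
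\end{proof}

Let $\Sigma=\{\xi\in\R_+^{\Z^d_N}:\sum\xi_n\le\eta^2\}$. By \eqref{eq:omega}, on this convex set
\begin{equation}\label{eq:twist}
\partial_{\xi_m}(\nu\cdot\omega)=-\beta\nu_m+O(\eta^2/\kappa),\qquad\nu\in\Nc,\ m\in\Z^d_N .
\end{equation}

\begin{proposition}\label{prop:meas}
Let $\xi$ be a random vector in $\R_+^{\Z^d_N}$. Assume that
\begin{equation}\label{eq:density}
\Pb(\xi\in\mathcal E)\le N^{2d+1}\eta^{-2}\jb m^{2\sigma}\ell
\end{equation}
whenever $\jb m^{2\sigma}\le\eta^{-3}$ and the Borel set $\mathcal E$ meets each line parallel to the $m$-th axis in a set of length at most $\ell$. Then
\[
\Pb\big(\xi\in\Sigma\text{ and }|\nu\cdot\omega(\xi)|\le2\delta(\nu)\text{ for some }\nu\in\Nc\big)\lesssim\eta^{0.33}.
\]
\end{proposition}
\begin{proof}
Since $\sum_n\jb n^{-d-1}$ converges, we have $\sum_{|\nu|\le D}\hgt(\nu)^{-d-1}\lesssim1$. Therefore
\[
\#\Nc\lesssim N^{d+1}.
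\]
Fix $\nu\in\Nc$, and let $\mathcal E=\{\xi\in\Sigma:|\nu\cdot\omega(\xi)|\le2\delta(\nu)\}$.

Suppose first that $\delta(\nu)=\gamma\eta^2\nu_-^{-2\sigma}$, so that $\nu_-^{2\sigma}\le\eta^{-7/3}$. Choose $m$ in the support of $\nu$ with $\jb m=\nu_-$. By \eqref{eq:twist}, the sections of $\mathcal E$ in the direction $m$ have length $O(\delta(\nu))$. Thus $\Pb(\xi\in\mathcal E)\lesssim N^{2d+1}\gamma$.

Suppose now that $\delta(\nu)=\gamma^2\eta^4$, and take $a$ from Lemma~\ref{lem:nondeg}. The support of $\nu$ lies in $\Z^d_{N/2}$, so Lemma~\ref{lem:Z6} applies to each of its points. As $\sum\nu_n=0$, the function $\nu\cdot\omega$ is a polynomial of degree two in $\xi_a$, with leading coefficient $-\frac{\beta^2}2\sum\nu_n/\lambda_{n-a}$. This coefficient has modulus $\gtrsim N^{-4}$. So the sections of $\mathcal E$ in the direction $a$ have length $O(N^2\gamma\eta^2)$, and $\Pb(\xi\in\mathcal E)\lesssim N^{2d+3}\gamma$.

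The sum over $\nu$ is $O(N^{3d+4}\gamma)$, and $N^{3d+4}\gamma\le\gamma/q=\eta^{0.33}$ by \eqref{eq:par}.
\end{proof}

\section{Normal form with internal parameters}\label{sec:nf}

\subsection{Statement}
Let $H^0$ be the Hamiltonian $\widetilde H$ of Lemma~\ref{lem:bnf} for $(\Z^d_N,\kappa)$.

\begin{proposition}\label{prop:nf}
Let $\xi$ be non-resonant with $|\xi|_*\le4\eta^2$, and let $v^0\in\C^{\Z^d_N}$ be such that $I(v^0)$ is a center. There are symplectic diffeomorphisms $\Phi_0,\dots,\Phi_J$ of $\C^{\Z^d_N}$ and real polynomials $H^1,\dots,H^{J+1}$, with $H^{J+1}$ integrable, such that the following holds. Set $v^{j+1}=\Phi_j^{-1}(v^j)$. Each $I(v^j)$ is a center, and when $\Dc_j$ is taken about this center:
\begin{enumerate}
\item \eqref{eq:move} holds for $u\in\Dc_j(8)$ and $u'=\Phi_j^{-1}(u)$;
\item every $C^1$ curve $w$ in $\Dc_j(8)$ satisfies
\[
\|\err_{H^{j+1}}(\Phi_j^{-1}(w))\|_0\lesssim\|\err_{H^j}(w)\|_0+N^{-\sigma/700}.
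\]
\end{enumerate}
\end{proposition}

\subsection{Proof: induction on the scales}
The norm $|\cdot|_j$ is taken about $z^j=I(v^j)$. We say that a real polynomial is \emph{prepared at scale $j$} if it has the form $Z+h+P$, where $h$ is integrable, $P\in\Pc_j$ has only nonzero harmonics with $|\nu\cdot\lambda|\lesssim\kappa$, and
\begin{equation}\label{eq:prepared}
\max_n|\partial_{I_n}h|_j\lesssim Y_J,\qquad|P|_j\lesssim E_j .
\end{equation}
We construct $H^j$ prepared at scale $j$ for each $j\le J$. The construction has $350p_0$ steps, and each of them multiplies the degree by at most $p_0+1$. So these Hamiltonians have degree at most $D$, and all constants are independent of $\eta$.

\subsubsection*{Initialization}
Let $h$ be the integrable part of $\sum_{p\ge4}Q_{2p}$, and $P$ the non-integrable part of $\sum_{p\ge3}Q_{2p}$. We have $\Ac_0=\Z^d_N$ and $|I_n|_0\lesssim\eta^2$. Counting monomials and using \eqref{eq:par}, we get
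\[
|P|_0\lesssim\sum_{p=3}^{p_0}N^{2pd}\kappa^{2-p}R_0^{2p}\lesssim E_0,\qquad
|\partial_{I_n}h|_0\lesssim\sum_{p=4}^{p_0}\kappa^{2-p}(N^d\eta^2)^{p-1}\lesssim q^{-2}\eta^6\le Y_J .
\]
So $H^0$ is prepared at scale $0$.

\subsubsection*{Stability of the divisors}
Let $H=Z+h+P$ be prepared at scale $j$, and let $\nu\in\Nc$ be supported in $\Ac_j$. We claim that
\begin{equation}\label{eq:stable}
\big|\nu\cdot\partial_I(Z+h)-\nu\cdot\omega(\xi)\big|_j\lesssim Y_j .
\end{equation}
By \eqref{eq:omega}, this polynomial equals
\[
-\beta\,\nu\cdot(I-\xi)+\nu\cdot\big(\partial_IZ_6(I)-\partial_IZ_6(\xi)\big)+\nu\cdot\partial_Ih .
\]
By \eqref{eq:center}, $|I_n-\xi_n|_j\lesssim Y_j+q^{1093}\jb n^{-2\sigma}$ for all $n$. This is $O(Y_j)$ for $n\in\Ac_j$, which bounds the first term. The norm of the second term is at most a constant times
\[
N^{2d}\kappa^{-1}\eta^2(Y_j+q^{1093})\le q^{599}Y_j+q^{1692}\le Y_j .
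\]
The third term is bounded by \eqref{eq:prepared}, since $Y_J\le Y_j$.

\subsubsection*{One Lie transform}
Let $\Lambda_j$ be the set of $\nu\in\Nc$ which are supported in $\Ac_j$ but not in $\Ac_{j+1}$. If $j<J$, such a harmonic has $\nu_-^{-\sigma}>q^{j+1}$. For $j=J$, recall that $\delta_J=\gamma^2\eta^4$. In both cases non-resonance gives
\[
|\nu\cdot\omega(\xi)|\ge\delta_j,\qquad\nu\in\Lambda_j .
\]
Let $P^\flat$ be the part of $P$ with harmonics in $\Lambda_j$, and set
\[
\chi=\sum_{\nu\in\Lambda_j}\frac{i\,P_\nu(I)}{\nu\cdot\omega(\xi)}\,u^{[\nu]} .
\]
This polynomial is real, and $|\chi|_j\le|P^\flat|_j/\delta_j\lesssim E_j/\delta_j$. By \eqref{eq:diag} and \eqref{eq:stable},
\[
\{Z+h,\chi\}=-P^\flat-S,\qquad|S|_j\lesssim\frac{Y_j}{\delta_j}|P^\flat|_j=q|P^\flat|_j ,
\]
where the harmonics of $S$ are in $\Lambda_j$. Taylor's formula gives $H\circ\Phi^1_\chi=H_++\mathcal R$, with
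\begin{gather*}
H_+=Z+h+(P-P^\flat)-S+W,\qquad W=\{P,\chi\}+\sum_{k=2}^{p_0}\frac{\ad_\chi^kH}{k!},\\
\mathcal R=\int_0^1\frac{(1-t)^{p_0}}{p_0!}\big(\ad_\chi^{p_0+1}H\big)\circ\Phi^t_\chi\,dt .
\end{gather*}
We have $|\ad_\chi H|_j\lesssim E_j$. Lemma~\ref{lem:calc}(1) and \eqref{eq:scales} then give
\[
|W|_j\lesssim\frac{E_j}{\delta_jY_j}|P^\flat|_j\le q^{388}|P^\flat|_j,\qquad|\ad_\chi^{p_0+1}H|_j\lesssim q^{388p_0}E_j .
\]
Write $H_+=Z+h_++P_+$, where $h_+-h$ is the integrable part of $W$. Then
\[
|\partial_{I_n}(h_+-h)|_j\lesssim\frac{E_j^2}{\delta_jY_j^2}\le Y_J .
\]
The condition $|\nu\cdot\lambda|\lesssim\kappa$ persists, because harmonics add. Thus $H_+$ is prepared at scale $j$, and
\begin{equation}\label{eq:gain}
|P_+^\flat|_j\lesssim q|P^\flat|_j .
\end{equation}
Since $\eta E_j\le Y_j$, Lemmas~\ref{lem:calc}(2) and \ref{lem:flow}, together with \eqref{eq:transport}, give
\begin{equation}\label{eq:rem}
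\|X_{\mathcal R}\|_0\lesssim q^{p_0}\le N^{-\sigma}\qquad\text{on }\Dc_j(9).
\end{equation}

\subsubsection*{From scale $j$ to scale $j+1$}
Apply the previous step $p_0$ times, starting from $H^j$ and dropping $\mathcal R$ each time. Let $\Phi_j$ be the composition of the $p_0$ flows. By Lemma~\ref{lem:flow}, the successive images of a point of $\Dc_j(8)$ under the inverse flows stay in $\Dc_j(9)$, and assertion (1) holds. As $v^j\in\Dc_j(8)$, the vector $z^{j+1}$ is a center.

By \eqref{eq:gain}, the resulting Hamiltonian $Z+h+P$ satisfies $|P^\flat|_j\lesssim q^{p_0}E_j$. We define $H^{j+1}=Z+h+P'$, where $P'$ is obtained from $P$ by deleting $P^\flat$ and all the terms whose harmonic has height larger than $N/2$. By Lemma~\ref{lem:calc}(2) and (3), the vector field of the deleted terms is $O(N^{-\sigma/700})$ in $\ell^2$ on $\Dc_j(9)$. With \eqref{eq:transport}, \eqref{eq:rem} and Lemma~\ref{lem:flow}, this proves assertion (2).

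The harmonics of $P'$ belong to $\Nc\setminus\Lambda_j$ and are supported in $\Ac_j$, so they are supported in $\Ac_{j+1}$. If $j=J$, this means that $P'=0$, and $H^{J+1}$ is integrable.

Let $j<J$. By assertion (1), $|z^{j+1}-z^j|_\infty+Y_{j+1}\le Y_j$. Hence $|F|_{j+1}\le|F|_j$ for every integrable $F$. This applies to $\partial_{I_n}h$ and to the coefficients $P'_\nu$. By Lemma~\ref{lem:six}, the harmonics of $P'$ have length at least $6$. Since $R_{j+1}=qR_j$, we obtain
\[
|P'|_{j+1}\le q^6|P'|_j\lesssim E_{j+1}.
\]
So $H^{j+1}$ is prepared at scale $j+1$. This proves Proposition~\ref{prop:nf}.\qed

\section{Proof of the theorems}\label{sec:proof}

\subsection{Dynamics: proof of Theorem \ref{thm:low}}\label{sec:dyn}
Let $w^0=\Psi(w)$, with $\Psi$ given by Lemma~\ref{lem:bnf} for $(\Z^d_N,\kappa)$ and $\alpha=0$. Then
\[
|I(w^0)-I(w)|_*\lesssim\eta^4/\kappa\le q^{493}\eta^2,\qquad\|\err_{H^0}(w^0)\|_0\lesssim N^{-\sigma}.
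\]
Apply Proposition~\ref{prop:nf} with $v^0=w^0(0)$, and set $w^{j+1}=\Phi_j^{-1}(w^j)$. Let $[0,t_*]\subset[0,T']$ be an interval on which
\begin{equation}\label{eq:boot}
|I(w^j(t))-I(w^j(0))|_\infty\le Y_j,\qquad0\le j\le J .
\end{equation}
By induction on $j$ and \eqref{eq:move}, we have $\|w^j\|_\sigma\le3\eta$ and $w^j\in\Dc_j(8)$ on this interval. Hence the defect of $w^{J+1}$ for $H^{J+1}$ is $O(N^{-\sigma/700})$. This Hamiltonian is integrable, so \eqref{eq:par} gives
\begin{equation}\label{eq:last}
\sum_n|I_n(w^{J+1}(t))-I_n(w^{J+1}(0))|\lesssim TN^{-\sigma/700}\le K^{-2\sigma}\eta^5 .
\end{equation}
Note that $\eta^5=q^{99}Y_J$. Using \eqref{eq:move} at the scales $j,\dots,J$, at times $0$ and $t$, we find that the left side of \eqref{eq:boot} is $O(q^{99}Y_j)$. By continuity, \eqref{eq:boot} holds on $[0,T']$. Finally, \eqref{eq:last} and the second bound of \eqref{eq:move} give
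\[
\sum_{|n|\le K}\jb n^{2\sigma}|I_n(w(t))-\xi_n|\lesssim q^{493}\eta^2+\eta^5\lesssim q^{43}\eta^{7/2}.
\]
This proves Theorem~\ref{thm:low}, and with it Theorem~\ref{thm:det}.\qed

\subsection{The set of initial data: proof of Theorem \ref{thm:main}}\label{sec:final}
Take $s_0=\sigma_0+d$ and $c=\theta/(10^6C_d)$. Set
\[
\sigma=s-\tfrac d2,\qquad d_M=\#\Z^d_M,\qquad\rho=\eps\,d_M^{-1/2},\qquad L=\log(1/\rho),\qquad\eta=\rho L^2 .
\]
The assumption $M\ge\eps^{-2/s}$ gives $\rho\gtrsim M^{-(s+d)/2}$, so $L$ is comparable to $\log M$. Since $s\ge10d$, for small $\eps$ and uniformly in $M$ we have
\begin{equation}\label{eq:etaM}
\eta\le\eps M^{-1/3},\qquad M^{2\sigma}\ge\eta^{-3}.
\end{equation}
Let $\Theta$ be the set of $\phi\in\Pi_MB_s(\eps)$ such that
\begin{equation}\label{eq:Theta}
\|\phi\|_s>\frac\eps2,\qquad\max_n\jb n^s|\phi_n|<\rho L,\qquad|\nu\cdot\omega(I(\Pi_N\phi))|>2\delta(\nu)\quad\text{for all }\nu\in\Nc .
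\end{equation}
It is open and depends only on the actions. The second condition implies
\begin{equation}\label{eq:lownorm}
\|\phi\|_\sigma^2\le\rho^2L^2\sum_{|n|\le M}\jb n^{-d}\lesssim\eta^2/L .
\end{equation}

\subsubsection*{Measure estimate}
Let $\phi$ be uniform in $\Pi_MB_s(\eps)$. The vector $x=(\eps^{-2}\jb n^{2s}|\phi_n|^2)_{|n|\le M}$ is uniform in the simplex $\{x_n\ge0,\ \sum x_n<1\}$, whose volume is $1/d_M!$. So the first condition of \eqref{eq:Theta} fails with probability $4^{-d_M}\le\eps$. The second fails with probability at most
\[
d_M(1-L^2/d_M)_+^{d_M}\le\rho^{-2}e^{-L^2}\le\eps .
\]
By Fubini's theorem, a set whose sections in the direction $x_m$ have length at most $\ell'$ has probability at most $d_M\ell'$. By \eqref{eq:etaM}, the modes with $\jb m^{2\sigma}\le\eta^{-3}$ belong to $\Z^d_M$. For these modes and $\xi=I(\Pi_N\phi)$, the left side of \eqref{eq:density} is therefore at most
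\[
\rho^{-2}\jb m^{2s}\ell=L^4\jb m^d\,\eta^{-2}\jb m^{2\sigma}\ell ,
\]
and \eqref{eq:density} holds. By \eqref{eq:lownorm} and Proposition~\ref{prop:meas}, the probability that the second condition holds and the third fails is $O(\eta^{0.33})$. As $\eta\le\eps$, this proves \eqref{eq:meas}.

\subsubsection*{Stability}
Let $u(0)=\phi+\psi\in B_s(2\eps)$, with $\phi=\Pi_Mu(0)\in\Theta$. We have $\|\psi\|_\sigma\le2\eps M^{-d/2}\lesssim\rho$, so $\|u(0)\|_\sigma\le\eta$ by \eqref{eq:lownorm}. By \eqref{eq:etaM}, $\|\psi\|_0^2\le\eta^2M^{-2\sigma}\le\eta^5$. By \eqref{eq:twist}, adding $\psi$ to $\phi$ changes each $\nu\cdot\omega$ by $O(\eta^5)$, whereas $\delta(\nu)\ge\eta^{14/3}$. Hence $I(\Pi_Nu(0))$ is non-resonant, and Theorem~\ref{thm:det} applies with $A\le2\eps$.

Since $\eta^{-1}\ge(M/\eps)^{1/3}$ and $\sigma\ge s/2$, we have $T\ge(M/\eps)^{cs}$. The bound \eqref{eq:norm} follows from $\|u(0)\|_s>\eps/2$ and $K^{-1/3}\le\eps^c$. Finally, Lemma~\ref{lem:cluster} gives
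\[
\|\Pi_\Sc\phi\|_s^2\lesssim K^{-1/2}M^d\rho^2L^2\lesssim K^{-1/2}L^2\eps^2 ,
\]
and $\|\Pi_\Sc u(0)\|_s^2\le\|\Pi_\Sc\phi\|_s^2+\|\psi\|_s^2$. As $L\lesssim\log K$, this proves \eqref{eq:actions}.\qed

\subsection{Proof of Corollary \ref{cor:gauss}}
Take $\sigma=s$, $L=\log(1/\eps)$ and $\eta=\eps L^2$, so that $T\ge\eps^{-cs}$. With probability at least $1-\eps$, we have $|\mathsf g_n|\le L\jb n^{1/4}$ for all $n$. On this event $\|u(0)\|_s\le\eta$, and
\[
\|\Pi_\Sc u(0)\|_s^2\le\eps^2L^2\sum_{|n|>K/2}\jb n^{\frac12-2d}\lesssim K^{-1/2}\eta^2 .
\]
The actions are independent, and the density of $I_m$ is at most $\eps^{-2}\jb m^{2s+2d}$, so \eqref{eq:density} holds. We conclude by Proposition~\ref{prop:meas} and Theorem~\ref{thm:det}, with $A=\eta$.\qed

\appendix
\section{Proof of Proposition \ref{prop:converse}}

We follow one quasi-resonant quartet for a short time. Such quartets are used for much longer energy transfers in \cite{GG}. Constants now depend on $G$, $f$ and $s$, and $\rho=\eps d_M^{-1/2}$ as in Section~\ref{sec:final}.

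Let $\phi$ be uniform in $\Pi_MB_s(\eps)$. Since $s\ge2d$, we have $\mathbb E\|\phi\|_d^2\lesssim\rho^2$. Also $\Pb(\jb n^s|\phi_n|\le\rho/10)\le1/100$ for $n\in\Z^d_M$. So, given at most four modes of $\Z^d_M$, with probability at least $1/2$
\begin{equation}\label{eq:event}
\|\phi\|_d\lesssim\rho,\qquad\text{and}\qquad|\phi_n|\ge\tfrac1{10}\rho\jb n^{-s}\ \text{ for these modes.}
\end{equation}
This event depends only on the moduli. Given the moduli, the phases are independent and uniform.

Suppose that $\|u(0)\|_d\lesssim\rho$ and $1\le t\le c_1\rho^{-2}$, with $c_1$ small. Let $u^{\rm lin}$ be the linear evolution of $u(0)$, and let $r\in\{d,s\}$. Duhamel's formula and Moser's estimates show that $u$ exists on $[0,t]$, with $\|u-u^{\rm lin}\|_r\lesssim t\rho^2\|u(0)\|_r$. For a mode $b$, set $U=\int_0^t\{I_b,H_4\}(u^{\rm lin}(t'))\,dt'$. Integrating $\partial_tI_b=2\operatorname{Im}\big(\bar u_b\,(f(|u|^2)u)_b\big)$, we obtain
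\begin{equation}\label{eq:picard}
\jb b^{2r}|U|\lesssim t\rho^2\|u(0)\|_r^2,\qquad\jb b^{2r}\big|I_b(u(t))-I_b(u(0))-U\big|\lesssim t^2\rho^4\|u(0)\|_r^2 .
\end{equation}
Assume that $0,a,b,a+b$ are distinct and that $t|g(a,b)|\le1/2$. View $U$ as a trigonometric polynomial in the phases of $u(0)$. The Fourier coefficient which comes from $u_au_b\bar u_0\bar u_{a+b}$ has modulus
\[
2|\beta|\,\varpi\,\Big|\int_0^te^{2ig(a,b)t'}dt'\Big|\gtrsim t\varpi,\qquad\varpi:=|u_0u_au_bu_{a+b}|(0).
\]
So the mean of $|U|$ over the phases is $\gtrsim t\varpi$, and
\begin{equation}\label{eq:phases}
|U|\gtrsim t\varpi\quad\text{for a proportion}\ \gtrsim t\varpi/\sup|U|\ \text{of the phases.}
\end{equation}

(1) The torus is not admissible, so for each integer $k$ there are $a,b\ne0$ with $|g(a,b)|\le B^{-5k}$, where $B=\jb a\jb b\ge2$. Put $\eps=B^{-k}$. As $k\to\infty$, we have $\eps\to0$ and $B=\eps^{-o(1)}$. For large $k$, the modes $0,a,b,a+b$ are distinct and lie in $\Z^d_M$. Moreover $\rho^2$ is comparable to $\eps^{2+2d/s}\ge\eps^3$, while $|g(a,b)|\le\eps^5$.

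Take $u(0)=\phi$ satisfying \eqref{eq:event}, so that $\varpi\gtrsim\rho^4B^{-2s}$. Choose $t=c_2\rho^{-2}B^{-2s}$, with $c_2$ small. By \eqref{eq:picard} with $r=d$ and \eqref{eq:phases}, we have $V_s(t)\gtrsim\rho^2B^{-4s}$ for a proportion $\gtrsim B^{-2s}$ of the phases. This proves (1).

(2) Let $a=(1,0,\dots,0)$, and impose \eqref{eq:event} for the modes $0$ and $a$. Since $d\ge2$, Dirichlet's theorem provides arbitrarily large $b\in\Z^d$ with $|g(a,b)|\le\rho^2$. Set
\[
u(0)=\phi+\frac\eps2\Big(\zeta\jb b^{-s}e^{ib\cdot x}+\zeta'\jb{a+b}^{-s}e^{i(a+b)\cdot x}\Big),\qquad|\zeta|=|\zeta'|=1 .
\]
For $b$ large, $u(0)\in B_s(2\eps)$, $\Pi_Mu(0)=\phi$, $\|u(0)\|_d\lesssim\rho$ and $\varpi\gtrsim\rho^2\eps^2\jb b^{-2s}$. Choose $t=c_2\rho^{-2}$, with $c_2$ small. By \eqref{eq:picard} with $r=s$ and \eqref{eq:phases}, we have $V_s(t)\gtrsim\eps^2$ for a proportion $\gtrsim1$ of the phases, including $\zeta$ and $\zeta'$. Fubini's theorem gives (2).\qed

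\end{document}
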